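\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bC}{\boldsymbol C}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\pa}{{\rm pa}}
\newcommand{\an}{{\rm an}}
\newcommand{\An}{{\rm An}}
\newcommand{\nd}{{\rm nd}}
\newcommand{\std}{\stackrel{d}{\longrightarrow}}
\newcommand{\proofof}[1]{\medskip\noindent\textsc{Proof of #1.}\ }
\newcommand{\halmos}{\hfill$\Box$}
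\allowdisplaybreaks

\title{Rate-optimal estimation of noisy recursive max-linear models\\ on an unknown DAG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a recursive max-linear model with propagating noise, the Kleene star matrix of the edge weights can be estimated by minimum ratios. For generic weights and identically distributed log-noise, regularly varying at zero with exponent $\alpha$, Buck and Kl\"uppelberg proved that these estimators have independent Weibull limits. The rate is $n^{-1/(\zeta\alpha)}$ for two nodes joined by a critical path of length $\zeta$. We construct an estimator which converges at rate $n^{-1/\alpha}$ for all such pairs and uses no information on the graph, its topological order or the distributions. We find its joint limit law for arbitrary weights and node-dependent noise, and prove that its rate is locally minimax for every positive off-diagonal entry. The estimator rests on a distribution-free inequality for quantiles of ratios. With one universal choice of its parameters it eventually recovers the minimum DAG almost surely, without regular variation or moment conditions. Under uniform non-degeneracy conditions the same algorithm recovers a DAG on $d$ nodes from $O(\ln d)$ observations, and this order is optimal.
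\end{abstract}

\section{Introduction}\label{s1}

Directed graphical models describe how the components of a random vector influence each other. For large risks, such as floods in a river network, it is natural to let each node respond to the largest of its inputs. This leads to the recursive max-linear (ML) models of Gissibl and Kl\"uppelberg \cite{GK}. Buck and Kl\"uppelberg \cite{BK} added multiplicative errors and studied the equations
\begin{align}\label{model}
U_i=\Big(\bigvee_{k\in\pa(i)}c_{ki}U_k\vee Z_i\Big)\eps_i,\qquad i=1,\dots,d,
\end{align}
on a directed acyclic graph (DAG) $\D=(V,E)$ with $V=\{1,\dots,d\}$, edge weights $c_{ki}>0$, innovations $Z_i>0$ and noise variables $\eps_i\ge1$. The identifiable parameter is the ML coefficient matrix $\bB=(b_{ji})$, where $b_{ji}$ is the largest weight of a path from $j$ to $i$. It determines a minimum DAG $\D^B$ on which \eqref{model} holds.

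Since $b_{ji}$ is the left endpoint of the distribution of $U_i/U_j$, it can be estimated from an iid sample $\bU^1,\dots,\bU^n$ by the minimum ratio
\begin{align}\label{minratio}
\check b_{ji}=\bigwedge_{t=1}^n U_i^t/U_j^t .
\end{align}
The main result of \cite{BK}, their Theorem~5.5, assumes that paths of largest weight are unique and that the $\ln\eps_i$ are iid and regularly varying at zero with exponent $\alpha$. It states that the errors $\check b_{ji}-b_{ji}$ with $b_{ji}>0$ are asymptotically independent and Weibull distributed. Up to a slowly varying factor they are of order $n^{-1/(\zeta\alpha)}$, where $\zeta$ is the length of the heaviest path from $j$ to $i$. The rate deteriorates with $\zeta$ because all noise variables on the path must be small in the same observation.

If $\D^B$ is known, this loss can be avoided by multiplying minimum ratios along its edges. This construction is due to \cite{GKL}; its advantage is pointed out in \cite{KL}, and the limit law on the edges is Corollary~5.6 of \cite{BK}. For unknown $\D^B$, Algorithms~2 and~3 of \cite{BK} remove edges by thresholds. These have to dominate estimation errors whose size depends on the unknown distributions, and no deterministic thresholds work for all models (Remark~\ref{rem:threshold}).

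We show that knowledge of $\D^B$ is not needed. Let $\ln\eps_k$ have exponent $\alpha_k$, allow ties between path weights, and let $S_{ji}$ be the set of nodes other than $j$ on heaviest paths from $j$ to $i$. Up to slowly varying factors, the minimum ratio and our new estimator $\hat b_{ji}$ have errors of exact order
\begin{align*}
n^{-1/\sum_{k\in S_{ji}}\alpha_k}\qquad\text{and}\qquad n^{-1/\max_{k\in S_{ji}}\alpha_k},
\end{align*}
respectively. Theorems~\ref{thm:raw} and~\ref{thm:main} give the joint limit laws, and Theorem~\ref{thm:lower} shows that the second rate is locally minimax at every model.

The main step is exact recovery of $\D^B$. To decide whether $j\to i$ is an edge, we count the observations for which $j$ yields a better lower bound on $U_i$ than low quantiles of other ratios do. For a non-edge that respects the topological order, this count obeys a bound which is free of the weights and of all distributions. This gives a procedure that is consistent for every model (Corollary~\ref{cor:universal}), with finite-sample guarantees that do not involve the depth of the DAG (Theorem~\ref{thm:finite} and Corollary~\ref{cor:highdim}).

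Several later papers treat related problems. Tran, Buck and Kl\"uppelberg \cite{TBK} use lower quantiles of log-ratios as edge scores, an idea on which we also draw. They prove consistency for root-directed spanning trees with Fr\'echet innovations and light-tailed two-sided log-noise. Adams, Ferry and Yoshida \cite{AFY} consider log-normal noise on a known DAG. Am\'endola and Ferry \cite{AF} identify the edges of $\D^B$ with the facets of a polyhedron. Ferry \cite{Ferry} describes how minimum ratios create spurious facets, and tests scoring and thresholding methods on data. Routh \cite{Routh} recovers ancestral relations with a data-driven threshold in homogeneous models with iid regularly varying innovations and no multiplicative noise. To our knowledge, neither a universally consistent estimator of $\D^B$ nor minimax rates have been obtained for \eqref{model}.

Section~\ref{s2} introduces the model. In Section~\ref{s3} we study ratios near their left endpoint and state the quantile inequalities. Section~\ref{s4} presents the estimator and the recovery results. Section~\ref{s5} contains the limit laws and lower bounds, and Section~\ref{s6} works out an example. The proofs are collected in the Appendix.

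We write $\pa(i)$ and $\an(i)$ for the parents and ancestors of $i$, put $\An(i)=\an(i)\cup\{i\}$, and let $\nd(i)$ be the set of nodes other than $i$ and its descendants. A pair $(j,i)$ is \emph{ancestral} if $j\in\an(i)$. The set of paths from $j$ to $i$ is $P_{ji}$, where $P_{ii}$ consists of the trivial path, and $S_p$ is the node set of a path $p$ without its initial node. The quantile function of $F$ is $F^\leftarrow$, and $F\in RV^0_\alpha$ means that $F(tx)/F(t)\to x^\alpha$ as $t\downarrow0$ for all $x>0$. Results of \cite{BK} are numbered as in the arXiv version of March 2020.

\section{Preliminaries --- Recursive ML models with propagating noise}\label{s2}

Let $d\ge2$ and let $\bU$ satisfy \eqref{model}. We mostly work with the logarithms
\[
Y_i=\ln U_i,\qquad W_i=\ln Z_i,\qquad \xi_i=\ln\eps_i,\qquad \gamma_{ki}=\ln c_{ki},
\]
so that
\begin{align}\label{logmodel}
Y_i=M_i+\xi_i,\qquad M_i:=\bigvee_{k\in\pa(i)}(\gamma_{ki}+Y_k)\vee W_i ,
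\end{align}
with $M_i=W_i$ if $i$ has no parents. We add an auxiliary index $0$ with $Y_0:=0$ and put $V_0=V\cup\{0\}$. Let $F_i$ be the distribution function of $\xi_i$. The following assumption is in force throughout.
\begin{itemize}
\item[(A)] The variables $Z_1,\dots,Z_d,\eps_1,\dots,\eps_d$ are independent. Each $Z_i$ is positive and unbounded above. Each $F_i$ is continuous with $F_i(0)=0<F_i(x)$ for all $x>0$.
\end{itemize}
The next one is used only where we say so.
\begin{itemize}
\item[(RV)] For every $i\in V$ there is $\alpha_i>0$ with $F_i\in RV^0_{\alpha_i}$.
\end{itemize}
Both hold under the hypotheses of Theorem~5.5 of \cite{BK}. Since the $F_i$ are uniformly continuous,
\[
\omega(h):=\max_{i\in V}\,\sup_{x\in\mathbb R}\big(F_i(x+h)-F_i(x)\big)\to0,\qquad h\downarrow0 .
\]

For a path $p$ let $\gamma(p)$ be the sum of the $\gamma_{kl}$ over its edges, and let $\xi(p)=\sum_{k\in S_p}\xi_k$. For $j\in\An(i)$ put $\beta_{ji}=\max_{p\in P_{ji}}\gamma(p)$ and $b_{ji}=e^{\beta_{ji}}$, and otherwise put $b_{ji}=0$. Then $\bB=(b_{ji})$ is the \emph{Kleene star} of the edge weight matrix $\bC$.

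\begin{definition}[\cite{GK,BK}]
A path $p\in P_{ji}$ is \emph{critical} if $\gamma(p)=\beta_{ji}$. The matrix $\bC$ is \emph{generic} if each ancestral pair has exactly one critical path. The \emph{minimum ML DAG} $\D^B=(V,E^B)$ consists of the edges $j\to i$ which are the only critical path from $j$ to $i$.
\end{definition}

Parts (a) and (b) of the next lemma are essentially contained in Section~3 of \cite{BK}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] We have $Y_i-Y_j\ge\gamma(p)+\xi(p)$ for all $p\in P_{ji}$, and
\begin{align}\label{unfold}
Y_i=\bigvee_{l\in\An(i)}\ \bigvee_{p\in P_{li}}\big(W_l+\xi_l+\gamma(p)+\xi(p)\big).
\end{align}
\item[(b)] The nodes of any critical path lie on a critical path in $\D^B$ with the same endpoints. Deleting the edges outside $E^B$ changes neither $\bB$ nor $\bU$.
\item[(c)] For distinct $k,l\in V_0$ and every interval $I$ of length $h\ge0$, we have $\P(Y_l-Y_k\in I)\le\omega(h)$. In particular, $Y_l-Y_k$ has no atoms.
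\end{itemize}
\end{lemma}

In view of (b) \emph{we assume from now on that $\D=\D^B$}. Parents and paths thus refer to $\D^B$, and $\gamma_{ki}=\beta_{ki}$ for $k\in\pa(i)$.

\section{Ratios near their left endpoint}\label{s3}

For an ancestral pair let $P^*_{ji}$ be the set of critical paths from $j$ to $i$, and define
\[
S_{ji}=\bigcup_{p\in P^*_{ji}}S_p,\qquad L_{ji}=\bigvee_{p\in P^*_{ji}}\xi(p),\qquad D_{ji}=Y_i-Y_j-\beta_{ji}.
\]
By Lemma~\ref{lem:basic}(a),
\begin{align}\label{DL}
D_{ji}\ge L_{ji}\ge\xi_k,\qquad k\in S_{ji}.
\end{align}
The distribution functions $H_{ji}$ of $D_{ji}$ and $\Lambda_{ji}$ of $L_{ji}$ are continuous, and $\Lambda_{ji}(x)>0$ for $x>0$.

Let $\kappa_{ji}$ be the probability that $U_i=b_{ji}U_j$ in the model where $\eps_k$ is replaced by $1$ for all $k\in S_{ji}$. For an edge $(j,i)\in E^B$ we have $S_{ji}=\{i\}$, and hence
\begin{align}\label{edge}
\Lambda_{ji}=F_i,\qquad \kappa_{ji}=\P(M_i=\beta_{ji}+Y_j),\qquad H_{ji}\ge\kappa_{ji}F_i .
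\end{align}
The inequality holds because $D_{ji}=\xi_i$ on the event $\{M_i=\beta_{ji}+Y_j\}$, which is independent of $\xi_i$.

For identically distributed noise, the equivalence in part (a) below is Theorem~3.12 and Corollary~3.14 of \cite{BK}. We give a short proof under (A).

\begin{proposition}\label{prop:local}
Let $(j,i)$ be an ancestral pair.
\begin{itemize}
\item[(a)] We have $\kappa_{ji}>0$ and $H_{ji}(x)\sim\kappa_{ji}\Lambda_{ji}(x)$ as $x\downarrow0$.
\item[(b)] Assume (RV), and let $\chi_k$, $k\in V$, be independent with $\P(\chi_k\le x)=x^{\alpha_k}$ on $[0,1]$. Then, as $x\downarrow0$,
\[
\Lambda_{ji}(x)\sim\nu_{ji}\prod_{k\in S_{ji}}F_k(x),\qquad
\nu_{ji}:=\P\Big(\bigvee_{p\in P^*_{ji}}\sum_{k\in S_p}\chi_k\le1\Big)>0 .
\]
Hence $\Lambda_{ji},H_{ji}\in RV^0_{\alpha_{ji}}$ with $\alpha_{ji}:=\sum_{k\in S_{ji}}\alpha_k$.
\item[(c)] For every ancestral pair $(l,k)\ne(j,i)$ and all $x,y>0$,
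\[
\P(D_{ji}\le x,\ D_{lk}\le y)\le\big(\Lambda_{ji}(x)+\Lambda_{lk}(y)\big)\,\omega(x+y).
\]
\end{itemize}
\end{proposition}

\begin{example}\label{ex:diamond}
Take the DAG with edges $1\to2\to4$ and $1\to3\to4$, and let all $F_k$ equal $F\in RV^0_\alpha$. If $c_{12}c_{24}\neq c_{13}c_{34}$, then $\alpha_{14}=2\alpha$. If the two weights agree, then $L_{14}=(\xi_2\vee\xi_3)+\xi_4$ and
\[
H_{14}(x)\sim\kappa_{14}\,\frac{\Gamma(\alpha+1)\Gamma(2\alpha+1)}{\Gamma(3\alpha+1)}\,F(x)^3,\qquad x\downarrow0 .
\]
The exponent is now $3\alpha$, although both critical paths have length two.
\end{example}

The exponents in Proposition~\ref{prop:local} depend on the unknown noise, and the proposition says nothing about non-ancestral pairs. For learning the DAG we therefore compare ratios through their quantiles. For $i\in V$, $k\in V_0\setminus\{i\}$ and $v\in(0,1)$, let $Q_{ki}(v)$ be the $v$-quantile of $Y_i-Y_k$. By Lemma~\ref{lem:basic}(c),
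\[
\P\big(Y_i\le Y_k+Q_{ki}(v)\big)=v .
\]
Thus $Y_k+Q_{ki}(v)$ is a lower bound for $Y_i$ that fails with probability $v$. The next theorem, on which our estimator is based, compares these bounds.

\begin{theorem}\label{thm:quantile}
Let $i\in V$ and $v,w\in(0,1)$.
\begin{itemize}
\item[(a)] If $j\in\nd(i)\setminus\pa(i)$, then
\begin{align}\label{null}
\P\Big(Y_j+Q_{ji}(w)>\bigvee_{k\in\pa(i)\cup\{0\}}\big(Y_k+Q_{ki}(v)\big)\Big)\le\frac{w}{v^2}.
\end{align}
\item[(b)] If $j\in\pa(i)$ and $k\in\nd(i)\cup\{0\}$ with $k\neq j$, then for all $h>0$,
\begin{align}\label{alt}
\P\big(M_i=Y_j+\beta_{ji}\le Y_k+Q_{ki}(v)\big)\le\frac{v}{F_i(h)}+\omega(h).
\end{align}
\end{itemize}
\end{theorem}

By (a), a non-parent at a level $w$ much smaller than $v^2$ rarely improves on the bounds given by the parents and the index $0$ at level $v$. The right-hand side of \eqref{null} is the same for all models. By (b), a parent gives a better bound than any other fixed non-descendant on most of the event that it attains the maximum in \eqref{logmodel}, provided $v$ is small.

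\section{Estimation and structure learning}\label{s4}

\subsection{Unknown DAG and unknown topological order}

Algorithm~\ref{alg} is an empirical version of Theorem~\ref{thm:quantile}. Its ordering step is Algorithm~1 of \cite{BK}, and its inner loop is the greedy rule for set covering \cite{Johnson}. Ties are broken by any fixed rule.

\begin{algorithm}[ht]
\caption{Estimating $\D^B$ and $\bB$ by quantile covering}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A sample $\bU^1,\dots,\bU^n$ and integers $1\le m<n/2$ and $r\ge1$
\ENSURE A DAG $\hat\D=(V,\hat E)$ and its ML coefficient matrix $\hat\bB$
\STATE For $i\in V$ and $k\in V_0\setminus\{i\}$, let $\check\beta_{ki}$ be the smallest and $\hat Q_{ki}$ the $m$-th smallest of the values $Y_i^t-Y_k^t$, $t=1,\dots,n$.
\STATE Starting from the empty graph on $V$, go through the pairs $(j,i)$ by decreasing $\check\beta_{ji}$ and insert $j\to i$ unless this closes a directed cycle. Write $j\prec i$ if the resulting graph has a path from $j$ to $i\neq j$. Set $\hat E:=\emptyset$.
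\FOR{all $j\prec i$}
\STATE Set $A:=\{0\}\cup\{k\in V:k\prec i,\ k\ne j\}$ and $R:=\{1,\dots,n\}$.
\STATE For $k\in A$ set $C_k:=\{t: Y_k^t+\hat Q_{ki}\ge Y_j^t+\check\beta_{ji}\}$.
\STATE Repeat $r$ times: choose $k\in A$ maximizing $|R\cap C_k|$ and set $R:=R\setminus C_k$.
\STATE If $|R|\ge2m$, add $(j,i)$ to $\hat E$ with weight $\check b_{ji}=\exp(\check\beta_{ji})$.
\ENDFOR
\RETURN $\hat\D$ and the Kleene star $\hat\bB$ of its edge weight matrix
\end{algorithmic}
\end{algorithm}

The relation $\prec$ is a total order, since $j\to i$ is rejected only if there is already a path from $i$ to $j$. Hence $\hat\D$ is always a DAG. The algorithm takes $O(rnd^3)$ operations. By the \emph{default parameters} we mean
\begin{align}\label{default}
m=\lceil n^{3/4}\rceil,\qquad r=\lceil(\ln n)^2\rceil,\qquad n\ge25 .
\end{align}

\subsection{Exact recovery of the minimum ML DAG}

Let $s$ be the largest in-degree and $c_*$ the smallest edge weight of $\D^B$, and define
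\[
\kappa=\min_{(j,i)\in E^B}\kappa_{ji},\qquad
\rho=\min_{i\in V}\,\min_{j\in V\setminus\An(i)}\P(U_i/U_j<c_*),\qquad
\eta(u)=\inf_{h>0}\Big(\frac{2u}{\min_kF_k(h)}+\omega(h)\Big).
\]
If $E^B=\emptyset$, put $\kappa=\rho=1$. Proposition~\ref{prop:local}(a) gives $\kappa>0$. Also $\rho>0$, because $U_j\ge Z_j$, and $Z_j$ is unbounded and independent of $U_i$ for $j\notin\An(i)$. Finally, $\eta(u)\ge2u$, and $\eta(u)\to0$ as $u\downarrow0$.

\begin{theorem}\label{thm:finite}
Suppose that $r\ge d$ or $r\ge(s+1)\ln(n/m)$, and put $\delta=\exp(-m^3/(8n^2))$.
\begin{itemize}
\item[(a)] For all weights and all distributions satisfying (A),
\[
\P\big(\prec\text{ is a topological order of }\D^B\text{ and }\hat E\not\subseteq E^B\big)\le3d^2\delta .
\]
This remains true if $\prec$ is replaced by a known topological order.
\item[(b)] If in addition $6(r\wedge d)\,\eta(m/n)\le\kappa$, then
\[
\P(\hat\D\ne\D^B)\le d^2e^{-n\rho}+4d^3\delta .
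\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:universal}
For every model satisfying (A), Algorithm~\ref{alg} with the default parameters returns $\hat\D=\D^B$ for all sufficiently large $n$, almost surely.
\end{corollary}

\begin{remark}\label{rem:threshold}
A rule which declares $b_{ji}=0$ exactly when $\check b_{ji}\le\delta_n$, for deterministic $\delta_n$, cannot have this property. If $\delta_n\not\to0$, it deletes small positive coefficients infinitely often. If $\delta_n\to0$, take two isolated nodes for which $|W_k|$ and $\xi_k$ exceed $\frac13\ln(1/\delta_n)$ with probability at most $n^{-2}$ for large $n$. This is compatible with (RV) and with unbounded supports. Then $\P(\check b_{12}\wedge\check b_{21}\le\delta_n)\to0$, so that a false edge is kept.
\end{remark}

\subsection{Growing dimension}

For $K\ge1$ and $\alpha,\theta>0$, let $\mathcal M(K,\alpha,\theta)$ be the class of models of any dimension which satisfy (A) and
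\[
\kappa\wedge\rho\ge1/K,\qquad \min_kF_k(h)\ge h^\alpha/K,\qquad \omega(h)\le Kh^\theta,\qquad 0<h\le1 .
\]

\begin{corollary}\label{cor:highdim}
There are positive constants $n_0,u_0,r_0,c$, depending only on $(K,\alpha,\theta)$, such that (a)--(c) hold for all $n\ge n_0$ and all models in $\mathcal M(K,\alpha,\theta)$.
\begin{itemize}
\item[(a)] With the default parameters, $\P(\hat\D\neq\D^B)\le5d^3\exp(-n^{1/4}/8)$.
\item[(b)] With $m=\lceil u_0n\rceil$ and $r=r_0$, we have $\P(\hat\D\neq\D^B)\le5d^3e^{-cn}$.
\item[(c)] If $\ell$ is the length of a longest path in $\D^B$ and $0<x\le1$, then
\[
\P\big(\hat\D=\D^B,\ |\ln(\hat b_{ji}/b_{ji})|>\ell x\text{ for some ancestral pair}\big)\le d^2\exp(-nx^\alpha/K^2).
\]
\end{itemize}
Conversely, there are absolute constants $K$ and $I$ such that, for $d\ge3$, every estimator of $\D^B$ fails with probability at least $1-(nI+\ln2)/\ln(d-1)$ for some model on $d$ nodes in $\mathcal M(K,1,1)$.
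\end{corollary}

So $O(\ln d)$ observations suffice for exact recovery, whatever the depth of the DAG, and in general this order is necessary.

\section{Asymptotic distribution and optimality of the estimators}\label{s5}

Let $\mathcal E_{ji}$, indexed by the ancestral pairs, be independent standard exponential variables, and put
\[
a_n^{(ji)}=\Lambda_{ji}^\leftarrow(1/n),\qquad a_n^{(k)}=F_k^\leftarrow(1/n),\qquad \tau_n^{(ji)}=\bigvee_{k\in S_{ji}}a_n^{(k)} .
\]
Under (RV) these sequences are regularly varying in $n$ with indices $-1/\alpha_{ji}$, $-1/\alpha_k$ and $-1/\max_{k\in S_{ji}}\alpha_k$. Indeed, the quantile function of $F\in RV_\alpha^0$ belongs to $RV^0_{1/\alpha}$; see \cite[Theorem~1.5.12]{BGT}.

We begin with the minimum ratios, for which neither genericity nor identical noise distributions are needed. Their asymptotic independence does not even require regular variation.

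\begin{theorem}\label{thm:raw}
The following limits hold jointly over all ancestral pairs as $n\to\infty$.
\begin{itemize}
\item[(a)] Under (A), $\ n\kappa_{ji}\Lambda_{ji}\big(\ln(\check b_{ji}/b_{ji})\big)\std\mathcal E_{ji}$.
\item[(b)] If also (RV) holds, then
\[
\frac{\check b_{ji}-b_{ji}}{a_n^{(ji)}b_{ji}}\std\Theta_{ji}:=\Big(\frac{\mathcal E_{ji}}{\kappa_{ji}}\Big)^{1/\alpha_{ji}} .
\]
The $\Theta_{ji}$ are independent Weibull variables with shape $\alpha_{ji}$ and scale $\kappa_{ji}^{-1/\alpha_{ji}}$.
\end{itemize}
\end{theorem}

\begin{remark}
For generic $\bC$ and identically distributed noise, part (b) is Theorem~5.5 of \cite{BK}, where an extension to non-generic weights is anticipated. Two details of the arXiv version need amending. The exponent of the scale parameter is printed there with the opposite sign. Moreover, the proof assumes that different pairs have different sets $S_p$, which fails for two edges into the same node. Proposition~\ref{prop:local}(c) covers this case.
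\end{remark}

We now come to our main result. Note that $\Theta_{kl}$ has shape $\alpha_l$ when $k\to l$ is an edge.

\begin{theorem}\label{thm:main}
Let $\hat\bB$ be the output of Algorithm~\ref{alg} with the default parameters.
\begin{itemize}
\item[(a)] Under (A), almost surely for all large $n$, we have $\hat b_{ji}=0$ whenever $b_{ji}=0$, and
\begin{align}\label{oracle}
\ln\frac{\hat b_{ji}}{b_{ji}}=\bigvee_{p\in P^*_{ji}}\ \sum_{(k\to l)\in p}\ln\frac{\check b_{kl}}{b_{kl}},\qquad j\in\an(i).
\end{align}
\item[(b)] Assume also (RV). Along any sequence $n\to\infty$ for which all limits $w_l^{(ji)}=\lim a_n^{(l)}/\tau_n^{(ji)}$, $l\in S_{ji}$, exist, we have jointly over all ancestral pairs
\[
\frac{\hat b_{ji}-b_{ji}}{\tau_n^{(ji)}b_{ji}}\std\bigvee_{p\in P^*_{ji}}\ \sum_{(k\to l)\in p}w_l^{(ji)}\,\Theta_{kl}.
\]
Along the full sequence, the left-hand side is bounded away from $0$ and $\infty$ in probability.
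\item[(c)] In particular, if $F_1=\dots=F_d=F\in RV_\alpha^0$, then jointly over all ancestral pairs
\[
\frac{\hat b_{ji}-b_{ji}}{F^\leftarrow(1/n)\,b_{ji}}\std\bigvee_{p\in P^*_{ji}}\ \sum_{(k\to l)\in p}\Big(\frac{\mathcal E_{kl}}{\kappa_{kl}}\Big)^{1/\alpha}.
\]
\end{itemize}
\end{theorem}

Under (RV), $\hat b_{ji}$ therefore improves on $\check b_{ji}$ by a power of $n$ for every ancestral pair outside $E^B$. On $E^B$ the two estimators eventually coincide. In the tied case of Example~\ref{ex:diamond}, the index of the rate for $b_{14}$ changes from $-1/(3\alpha)$ to $-1/\alpha$, and the limit is $(\Theta_{12}+\Theta_{24})\vee(\Theta_{13}+\Theta_{34})$.

The next theorem shows that the rate $\tau_n^{(ji)}$ cannot be improved uniformly near any given model, even if $\D^B$ is known. As in the lower bound of \cite{JMR} for regression with one-sided errors, the alternative perturbs the noise distribution together with the parameter.

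\begin{theorem}\label{thm:lower}
Let $\P$ be a model satisfying (A) and (RV), and let $j\in\an(i)$. There are $c>0$ and models $\P_n$, with ML coefficient matrices $\bB'=\bB'(n)\to\bB$, which have the following properties.
\begin{itemize}
\item[(a)] For large $n$, the model $\P_n$ satisfies (A) and (RV), with the same minimum ML DAG and the same exponents as $\P$. Its noise distributions satisfy $F_k(x)\le F'_k(x)\le F_k(2x)$, and they are identical if those of $\P$ are.
\item[(b)] For large $n$, every estimator $T_n>0$ based on $n$ observations satisfies
\[
\P\big(|\ln(T_n/b_{ji})|\ge c\tau_n^{(ji)}\big)+\P_n\big(|\ln(T_n/b'_{ji})|\ge c\tau_n^{(ji)}\big)\ge\tfrac12 .
\]
\item[(c)] With the default parameters, $\ln(\hat b_{ji}/b'_{ji})/\tau_n^{(ji)}$ is bounded in $\P_n$-probability.
\end{itemize}
\end{theorem}

The bound uses that the noise distribution is unknown. In parametric families with $\alpha>2$, an endpoint can be estimated faster than by the sample minimum \cite{Smith}.

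Theorem~\ref{thm:main} concerns a fixed model, and Corollary~\ref{cor:highdim} is uniform over models with $\kappa$ bounded below. Some condition of this kind is unavoidable, because an edge which is very rarely active cannot be detected.

\begin{proposition}\label{prop:weak}
Let $(j,i)\notin E^B$ be an ancestral pair, and let $\xi_i$ have a non-increasing density on $(0,\infty)$. Put $h_n=H_{ji}^\leftarrow(1/(2n))$, and let $\P_n$ arise from $\P$ by adding the edge $j\to i$ with weight $b'_{ji}=b_{ji}e^{h_n}$. Then every estimator $T_n>0$ satisfies
\[
\P\big(|\ln(T_n/b_{ji})|\ge h_n/2\big)+\P_n\big(|\ln(T_n/b'_{ji})|\ge h_n/2\big)\ge\tfrac12 .
\]
Under (RV), $h_n\sim(2\kappa_{ji})^{-1/\alpha_{ji}}a_n^{(ji)}$, which is the rate of the minimum ratio.
\end{proposition}

\section{Example: a long chain}\label{s6}

We compare the two estimators on the chain $1\to2\to\dots\to d$. Let all edge weights be $1/4$, let $\P(Z_i\le z)=\exp(-z^{-2})$ for $z>0$, and let $F_i(x)=1-e^{-2x}$ for $x\ge0$.

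Since $\E Z_i=\sqrt\pi$ and $\E\eps_i=2$, we have $\E U_1=2\sqrt\pi$ and $\E U_i\le\frac12\E U_{i-1}+2\sqrt\pi$. Hence $\E U_i\le4\sqrt\pi<8$ for all $i$, and Markov's inequality gives $\P(U_i<16)\ge\frac12$. It follows that $\rho\ge\frac12\P(Z_1>64)$. Moreover, $\kappa\ge\P(Z_1/4\ge Z_2)=1/17$. All these chains therefore lie in one class $\mathcal M(K,1,1)$.

Suppose that we want to estimate $b_{1d}$ up to a factor $e^{1/2}$. By \eqref{DL}, and since each $\xi_k$ has density at most $2$,
\[
\P\big(\ln(\check b_{1d}/b_{1d})\le\tfrac12\big)\le n\,\P\big(\xi_2+\dots+\xi_d\le\tfrac12\big)\le\frac{n}{(d-1)!}.
\]
For the default parameters and $n\ge n_0$, Corollary~\ref{cor:highdim}(a) and (c) with $x=1/(2d)$ give
\[
\P\big(|\ln(\hat b_{1d}/b_{1d})|>\tfrac12\big)\le5d^3\exp(-n^{1/4}/8)+d^2\exp\big(-n/(2K^2d)\big).
\]
The minimum ratio needs at least $(d-1)!/2$ observations to succeed with probability $\frac12$. In contrast, $\hat b_{1d}$ succeeds with probability tending to one as $d\to\infty$ once $n\ge5K^2d\ln d$. This is a comparison of orders of growth. We have not optimized the constants or the choice \eqref{default}, and we make no claim about their performance in moderate samples.

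\appendix

\section{Proofs of Sections 2 and 3}

\proofof{Lemma~\ref{lem:basic}}
(a) Both statements follow from \eqref{logmodel} by induction along a topological order.

(b) Every edge of a critical path is itself critical. If such an edge is not in $E^B$, replace it by another critical path between its endpoints, which has at least two edges. Since $\D$ is acyclic, the result is a longer critical path, and the process ends with a path in $\D^B$. This proves the first claim and shows that $\bB$ is unchanged. Now let $j$ be a parent of $i$ in $\D$, and let $k\to i$ be the last edge of a critical path from $j$ to $i$ in $\D^B$. By (a),
\[
\gamma_{ji}+Y_j\le\gamma_{ki}+\beta_{jk}+Y_j\le\gamma_{ki}+Y_k .
\]
So the maximum in \eqref{logmodel} may be restricted to the parents in $\D^B$.

(c) One of the two indices, say $l$, lies in $V$ and is not an ancestor of the other. Then $Y_l-Y_k=(M_l-Y_k)+\xi_l$ with independent summands. Conditioning on the first summand gives the claim.
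\halmos

\proofof{Proposition~\ref{prop:local}}
Write $S=S_{ji}$ and $L=L_{ji}$. All nodes of $S$ are descendants of $j$, so $Y_j$ does not involve the variables $\xi_k$, $k\in S$.

(a) In \eqref{unfold}, the paths containing $j$ contribute $Y_j+\max_{p\in P_{ji}}(\gamma(p)+\xi(p))$. Hence $D_{ji}=L\vee T$, where $T$ is the maximum of the finitely many terms
\begin{align}
&\gamma(p)-\beta_{ji}+\xi(p), && p\in P_{ji}\setminus P^*_{ji},\label{term1}\\
&W_l+\xi_l+\gamma(p)+\xi(p)-\beta_{ji}-Y_j, && l\in\An(i),\ p\in P_{li}\text{ not containing }j.\label{term2}
\end{align}
Let $T^\circ$ be the value of $T$ when $\xi_k$ is set to $0$ for all $k\in S$. Then $T^\circ$ is independent of $L$, and $\kappa_{ji}=\P(T^\circ\le0)$. By \eqref{DL} we have $T^\circ\le T\le T^\circ+dL$. Consequently,
\[
\Lambda_{ji}(x)\,\P(T^\circ\le-dx)\le H_{ji}(x)\le\Lambda_{ji}(x)\,\P(T^\circ\le x),\qquad x>0 .
\]
It remains to show that $\P(T^\circ=0)=0$ and $\P(T^\circ<0)>0$.

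After the substitution, a term \eqref{term1} is a negative constant plus a possibly empty sum of independent atom-free variables. A term \eqref{term2} is $-\xi_j$ plus a variable independent of $\xi_j$. Neither has an atom at zero, so $\P(T^\circ=0)=0$.

With positive probability all $\xi_k$ are so small that every term \eqref{term1} is negative. Condition on such noise values and on $W_l$, $l\ne j$. As $Y_j\ge W_j$, all terms \eqref{term2} are negative once $W_j$ exceeds a finite level, and this has positive probability. Hence $\P(T^\circ<0)>0$.

(b) By \eqref{DL}, the event $\{L\le x\}$ is contained in $\{\xi_k\le x\text{ for all }k\in S\}$. Given the latter event, the variables $\xi_k/x$, $k\in S$, are independent with distribution functions $F_k(xy)/F_k(x)\to y^{\alpha_k}$, $0\le y\le1$. Hence $L/x$ converges conditionally in distribution to $\bigvee_{p\in P^*_{ji}}\sum_{k\in S_p}\chi_k$. This variable has no atoms and is smaller than $1$ with positive probability. Thus $\Lambda_{ji}(x)/\prod_{k\in S}F_k(x)\to\nu_{ji}>0$.

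(c) If there is a node $g\in S_{lk}\setminus S_{ji}$, then by \eqref{DL} the probability is at most
\[
\P(L\le x,\ \xi_g\le y)=\Lambda_{ji}(x)F_g(y)\le\Lambda_{ji}(x)\,\omega(x+y).
\]
The case $S_{ji}\setminus S_{lk}\ne\emptyset$ is symmetric. Now let $S_{lk}=S_{ji}=S$. Then $i\in\An(k)$ and $k\in\An(i)$, so $k=i$ and $l\ne j$. On the event in question we have $L\le x$ and
\[
Y_l-Y_j+\beta_{li}-\beta_{ji}=D_{ji}-D_{li}\in[-y,x].
\]
Every node of $S$ is a descendant of both $j$ and $l$, so $(Y_j,Y_l)$ is independent of $L$. Lemma~\ref{lem:basic}(c) again gives the bound $\Lambda_{ji}(x)\,\omega(x+y)$.
\halmos

\proofof{Theorem~\ref{thm:quantile}}
(a) Let $\Omega_1$ be the event in \eqref{null}. Put $a=\min_{k\in\pa(i)}(Q_{ki}(v)-\gamma_{ki})$, with $a=\infty$ if $\pa(i)=\emptyset$, and define
\[
\Omega_2=\{\xi_i\le a\}\cap\{W_i+\xi_i\le Q_{0i}(v)\}.
\]
Since $\gamma_{ki}+\xi_i\le Y_i-Y_k$ for every parent $k$, we have $\P(\xi_i\le a)\ge v$. Since $W_i+\xi_i\le Y_i$, we have $\P(W_i+\xi_i\le Q_{0i}(v))\ge v$. Let $G$ be the distribution function of $W_i$. Two bounded non-increasing functions of one random variable have non-negative covariance, and therefore
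\[
\P(\Omega_2)=\E\big[\boldsymbol 1_{\{\xi_i\le a\}}\,G(Q_{0i}(v)-\xi_i)\big]\ge v^2 .
\]
On $\Omega_2$, equation \eqref{logmodel} gives $Y_i\le\bigvee_{k\in\pa(i)\cup\{0\}}(Y_k+Q_{ki}(v))$. On $\Omega_1\cap\Omega_2$ we thus have $Y_i-Y_j<Q_{ji}(w)$. The event $\Omega_1$ is determined by non-descendants of $i$, so it is independent of $(W_i,\xi_i)$. Hence
\[
v^2\,\P(\Omega_1)\le\P(\Omega_1\cap\Omega_2)\le w .
\]

(b) The event in \eqref{alt} is contained in the union of
\[
\Omega_3=\{M_i+h\le Y_k+Q_{ki}(v)\}\quad\text{and}\quad
\Omega_4=\big\{Y_j-Y_k+\beta_{ji}\in[Q_{ki}(v)-h,\,Q_{ki}(v)]\big\}.
\]
The event $\Omega_3$ is independent of $\xi_i$, and together with $\xi_i\le h$ it implies $Y_i-Y_k\le Q_{ki}(v)$. So $\P(\Omega_3)F_i(h)\le v$. By Lemma~\ref{lem:basic}(c), $\P(\Omega_4)\le\omega(h)$.
\halmos

\section{Proofs of Section 4}

We use the Chernoff bounds for a binomial variable $X$, which follow from \cite[Theorems~4.4 and~4.5]{MU} and stochastic monotonicity:
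\begin{align}\label{chernoff}
\P(X\ge2\mu)\le e^{-\mu/3}\ \text{ if }\E X\le\mu,\qquad \P(X\le\mu/2)\le e^{-\mu/8}\ \text{ if }\E X\ge\mu .
\end{align}
For an ancestral pair we write $\Delta_{ji}=\ln(\check b_{ji}/b_{ji})=\bigwedge_{t=1}^nD_{ji}^t\ge0$. By \eqref{edge},
\begin{align}\label{edgetail}
\P(\Delta_{kl}>x)\le\exp\big(-n\kappa F_l(x)\big),\qquad (k,l)\in E^B .
\end{align}
On the event $\{\hat\D=\D^B\}$, the definition of the Kleene star gives
\begin{align}\label{star}
\ln\frac{\hat b_{ji}}{b_{ji}}=\bigvee_{p\in P_{ji}}\Big(\gamma(p)-\beta_{ji}+\sum_{(k\to l)\in p}\Delta_{kl}\Big)\ge0,\qquad j\in\an(i).
\end{align}

\proofof{Theorem~\ref{thm:finite}}
Put $u=m/n<1/2$ and $w=u^3/8$. Then $\delta=e^{-nw}\ge e^{-m/8}$.

(a) Consider the following conditions, for all $i\in V$, $k\in V_0\setminus\{i\}$ and $j\in\nd(i)\setminus\pa(i)$. They do not refer to the order $\prec$.
\begin{itemize}
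\item[(1)] $\hat Q_{ki}\ge Q_{ki}(u/2)$.
\item[(2)] $\check\beta_{ji}\le Q_{ji}(w)$.
\item[(3)] The event in \eqref{null} with $v=u/2$ occurs for fewer than $m$ observations.
\end{itemize}
If an instance of (1) fails, a binomial variable with mean $m/2$ is at least $m$. By \eqref{chernoff} this has probability at most $e^{-m/6}\le\delta$. An instance of (2) fails with probability $(1-w)^n\le\delta$. The event in (3) has probability at most $4w/u^2=u/2$ by Theorem~\ref{thm:quantile}(a), so an instance of (3) fails with probability at most $e^{-m/6}$. Hence all of (1)--(3) hold with probability at least $1-3d^2\delta$.

Suppose that they hold and that $\prec$ is topological. Let $j\prec i$ with $(j,i)\notin E^B$. Then $j\in\nd(i)\setminus\pa(i)$ and $\pa(i)\cup\{0\}\subseteq A$. Let $N$ be the number of indices $t$ outside $\bigcup_{k\in\pa(i)\cup\{0\}}C_k$. By (1) and (2), the event in (3) occurs for each of them, so $N<m$.

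If $r\ge d$, line~6 removes all of $\bigcup_{k\in A}C_k$, and the final set satisfies $|R|\le N$. Otherwise, note that in each round one of the at most $s+1$ sets $C_k$, $k\in\pa(i)\cup\{0\}$, contains at least $(|R|-N)/(s+1)$ elements of $R$. Each round therefore multiplies $(|R|-N)_+$ by at most $1-1/(s+1)$, and at the end
\[
|R|\le N+ne^{-r/(s+1)}\le N+m .
\]
In both cases $|R|<2m$, so $(j,i)\notin\hat E$.

(b) If $E^B=\emptyset$, every order is topological and (a) gives the claim. Let $E^B\neq\emptyset$. With probability at least $1-d^2e^{-n\rho}$ we have $\check b_{ji}<c_*$ for all $j\notin\An(i)$. On this event the pairs with $\check b_{ji}\ge c_*$ are all ancestral. They are processed first in line~2 and cannot form a cycle, so they are all inserted. They include $E^B$, and hence $\prec$ is topological.

Write $\eta=\eta(u)$ and note that $\kappa\ge6\eta\ge12u$. Consider the following conditions, for all $(j,i)\in E^B$ and $k\in\nd(i)\cup\{0\}$ with $k\ne j$.
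\begin{itemize}
\item[(4)] $\hat Q_{ki}\le Q_{ki}(2u)$.
\item[(5)] The set $J_{ji}=\{t:M_i^t=Y_j^t+\beta_{ji}\}$ has at least $n\kappa/2$ elements.
\item[(6)] The event in \eqref{alt} with $v=2u$ occurs for at most $2n\eta$ observations.
\end{itemize}
The event in (6) has probability at most $\eta$ by Theorem~\ref{thm:quantile}(b). By \eqref{chernoff}, single instances of (4), (5) and (6) fail with probabilities at most $e^{-m/4}$, $e^{-n\kappa/8}$ and $e^{-n\eta/3}$. Each of these is at most $\delta$. So all of (1)--(6) hold outside an event of probability at most $(5d^2+d^3)\delta\le4d^3\delta$.

Suppose that they hold and that $\prec$ is topological. By (a) it remains to show that $E^B\subseteq\hat E$. Let $(j,i)\in E^B$. Then $j\prec i$ and $A\subseteq(\nd(i)\cup\{0\})\setminus\{j\}$. For $k\in A$ and $t\in J_{ji}\cap C_k$, condition (4) gives
\[
M_i^t=Y_j^t+\beta_{ji}\le Y_j^t+\check\beta_{ji}\le Y_k^t+\hat Q_{ki}\le Y_k^t+Q_{ki}(2u).
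\]
Hence $|J_{ji}\cap C_k|\le2n\eta$ by (6). Line~6 removes at most $r\wedge d$ different sets, so by (5) the final set satisfies
\[
|R|\ge n\kappa/2-2(r\wedge d)n\eta\ge(r\wedge d)n\eta\ge2m .
\]
Thus $(j,i)\in\hat E$.
\halmos

\proofof{Corollary~\ref{cor:universal}}
For large $n$ we have $r\ge d$ and $6d\,\eta(m/n)\le\kappa$. Theorem~\ref{thm:finite}(b) then bounds the error probability by $d^2e^{-n\rho}+4d^3\exp(-n^{1/4}/8)$. This is summable, and the Borel--Cantelli lemma applies.
\halmos

\proofof{Corollary~\ref{cor:highdim}}
By Lemma~\ref{lem:basic}(c), the events $\{M_i=\beta_{ji}+Y_j\}$, $j\in\pa(i)$, are disjoint up to null sets. Hence $s\le1/\kappa\le K$. Put $\lambda=\theta/(\alpha+\theta)$. The choice $h=u^{1/(\alpha+\theta)}$ gives $\eta(u)\le3Ku^\lambda$ for $u\le1$. Therefore, with $u=m/n$, Theorem~\ref{thm:finite}(b) applies whenever
\begin{align}\label{conds}
r\ge(K+1)\ln(1/u)\qquad\text{and}\qquad 18K^2ru^\lambda\le1 .
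\end{align}

(a) The default parameters satisfy \eqref{conds} and $n/K\ge n^{1/4}/8$ for all $n$ beyond a bound depending only on $(K,\alpha,\theta)$. Moreover, $\delta\le\exp(-n^{1/4}/8)$.

(b) Choose $u_0<1/4$ so small that $r_0=\lceil(K+1)\ln(1/u_0)\rceil$ satisfies $18K^2r_0(2u_0)^\lambda\le1$. For $n\ge1/u_0$ we have $u\in[u_0,2u_0]$, so \eqref{conds} holds. Take $c=(1/K)\wedge(u_0^3/8)$.

(c) By \eqref{star}, the event implies that $\Delta_{kl}>x$ for some edge. Now use \eqref{edgetail}.

For the converse, let the $W_k$ be standard normal and the $\xi_k$ standard exponential. For $j<d$, let $\P^{(j)}$ be the model whose only edge is $j\to d$, with weight $1$. The probabilities defining $\kappa$ and $\rho$ are positive and take only finitely many values as $j$ and $d$ vary. So all these models lie in one class $\mathcal M(K,1,1)$.

For fixed $d$ the models have the same one-dimensional margins. The Kullback--Leibler divergence of $\P^{(j)}$ from the product of these margins is the mutual information $I$ of $Y_j$ and $Y_d$, which depends neither on $j$ nor on $d$. It is at most the differential entropy of $Y_d$ minus that of $\xi_d$, and is finite since $Y_d$ has finite variance. If $j$ is uniformly distributed, the mutual information of $j$ and the sample is therefore at most $nI$. Fano's inequality \cite[Section~2.10]{CT} now bounds the average error probability of any estimator of $j$ from below by $1-(nI+\ln2)/\ln(d-1)$.
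\halmos

\section{Proofs of Section 5}

\proofof{Theorem~\ref{thm:raw}}
We index the ancestral pairs by $\pi$. Suppose that $z_{\pi,n}\to0$ and $nH_\pi(z_{\pi,n})\to y_\pi\in(0,\infty)$ for all $\pi$. By Proposition~\ref{prop:local}(a) and (c), the intersection of two different events $\{D_\pi\le z_{\pi,n}\}$ has probability $o(1/n)$. The Bonferroni inequalities then give $n\P(\bigcup_\pi\{D_\pi\le z_{\pi,n}\})\to\sum_\pi y_\pi$. Consequently,
\begin{align}\label{poisson}
\P(\Delta_\pi>z_{\pi,n}\text{ for all }\pi)=\Big(1-\P\Big(\bigcup_\pi\{D_\pi\le z_{\pi,n}\}\Big)\Big)^n\to\prod_\pi e^{-y_\pi}.
\end{align}

(a) Given $y_\pi>0$ and $n>y_\pi$, let $z_{\pi,n}$ be the largest solution of $H_\pi(z)=y_\pi/n$. It tends to zero because $H_\pi(z)>0$ for $z>0$. Moreover, $\Delta_\pi>z_{\pi,n}$ if and only if $nH_\pi(\Delta_\pi)>y_\pi$. So \eqref{poisson} shows that $(nH_\pi(\Delta_\pi))_\pi\std(\mathcal E_\pi)_\pi$. Since $0<\Delta_\pi\to0$ almost surely, Proposition~\ref{prop:local}(a) allows us to replace $H_\pi$ by $\kappa_\pi\Lambda_\pi$.

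(b) Given $x_\pi>0$, put $z_{\pi,n}=\ln(1+a_n^{(\pi)}x_\pi)\sim a_n^{(\pi)}x_\pi$. We have $\Lambda_\pi(a_n^{(\pi)})=1/n$, and $\Lambda_\pi$ is monotone and regularly varying. Hence $nH_\pi(z_{\pi,n})\to\kappa_\pi x_\pi^{\alpha_\pi}$. By \eqref{poisson}, the joint survival function of the normalized errors converges to $\prod_\pi\exp(-\kappa_\pi x_\pi^{\alpha_\pi})$, which is that of $(\Theta_\pi)_\pi$.
\halmos

\proofof{Theorem~\ref{thm:main}}
(a) By Corollary~\ref{cor:universal}, almost surely $\hat\D=\D^B$ for large $n$. Then $\hat\bB$ and $\bB$ have the same zero entries, and \eqref{star} holds. Every $\Delta_{kl}$ tends to zero almost surely. The terms of \eqref{star} for non-critical paths are therefore eventually negative, while those for critical paths are non-negative. This gives \eqref{oracle}.

(b) For an edge $k\to l$ we have $a_n^{(kl)}=a_n^{(l)}$. Since $e^x-1\sim x$ as $x\to0$, Theorem~\ref{thm:raw}(b) gives $(\Delta_{kl}/a_n^{(l)})_{(k,l)\in E^B}\std(\Theta_{kl})_{(k,l)\in E^B}$. Divide \eqref{oracle} by $\tau_n^{(ji)}$, apply the continuous mapping theorem, and use $e^x-1\sim x$ once more. This proves the convergence.

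The limit is finite. It is positive almost surely, because $w_l^{(ji)}=1$ for some $l\in S_{ji}$, and $l$ lies on a critical path. As $a_n^{(l)}/\tau_n^{(ji)}\in[0,1]$, every subsequence has a further subsequence along which all $w_l^{(ji)}$ exist. This gives the statement on the full sequence.

(c) Here $\tau_n^{(ji)}=F^\leftarrow(1/n)$, and all $w_l^{(ji)}$ equal $1$.
\halmos

\medskip
The last two proofs use Le Cam's two-point argument in the following form. Suppose that samples from two models can be coupled so that they agree with probability at least $\frac12$, and that $\beta'_{ji}\ge\beta_{ji}+h$. When the samples agree, $\ln T_n$ is at distance at least $h/2$ from $\beta_{ji}$ or from $\beta'_{ji}$. Hence
\begin{align}\label{lecam}
\P\big(|\ln T_n-\beta_{ji}|\ge h/2\big)+\P_n\big(|\ln T_n-\beta'_{ji}|\ge h/2\big)\ge\tfrac12 .
\end{align}

\proofof{Theorem~\ref{thm:lower}}
Write $\tau_n=\tau_n^{(ji)}$. Choose $g=g(n)\in S_{ji}$ with $a_n^{(g)}=\tau_n$, and put
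\[
h=\tfrac12F_g^\leftarrow\big(1/(2dn)\big),\qquad V'=\{l\in V:F_l=F_g\},\qquad \varphi(x)=(x-h)\vee(x/2).
\]
Then $h\to0$. By regular variation of the finitely many quantile functions, there is $c>0$ with $h\ge2c\tau_n$ for large $n$. Define $\P_n$ by making, for every $l\in V'$, the replacements
\[
\gamma'_{kl}=\gamma_{kl}+h\quad(k\in\pa(l)),\qquad W'_l=W_l+h,\qquad \xi'_l=\varphi(\xi_l).
\]
Primes refer to this model. Clearly $\bB'\to\bB$.

(a) For $l\in V'$ and $x\ge0$ we have $F'_l(x)=F_l((x+h)\wedge2x)$. This function is continuous, lies between $F_l(x)$ and $F_l(2x)$, and equals $F_l(2x)$ for $x\le h$. So (A) and (RV) hold with the same exponents. If all $F_l$ agree, then $V'=V$ and all $F'_l$ agree. Each edge of $\D^B$ is strictly heavier than all other paths between its endpoints, and this persists for small $h$.

(b) Some critical path from $j$ to $i$ contains an edge into $g$, so $\beta'_{ji}\ge\beta_{ji}+h$. Build both models from the same variables $W_l,\xi_l$. If $\xi_l\ge2h$ for all $l\in V'$, induction along a topological order shows that $\bU'=\bU$. Indeed, for $l\in V'$ all terms of the maximum in \eqref{logmodel} are raised by $h$, while $\xi'_l=\xi_l-h$. For one observation the condition fails with probability at most $dF_g(2h)=1/(2n)$. The two samples thus agree with probability at least $\frac12$, and \eqref{lecam} gives the claim.

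(c) Under the condition in (b), the same terms attain the maxima in \eqref{logmodel} in both models. Also $c'_*\ge c_*$. Hence $\kappa'\ge\kappa-1/(2n)$ and $\rho'\ge\rho-1/(2n)$. Moreover, $F'_l\ge F_l$ and $\omega'(x)\le\omega(2x)\le2\omega(x)$, so that $\eta'\le2\eta$. Theorem~\ref{thm:finite}(b) therefore gives $\P_n(\hat\D=\D^B)\to1$.

By \eqref{edgetail}, for every edge $k\to l$ and all $x>0$,
\[
\limsup_{n\to\infty}\P_n\big(\Delta'_{kl}>xa_n^{(l)}\big)\le\exp(-\kappa x^{\alpha_l}).
\]
Thus $\Delta'_{kl}/a_n^{(l)}$ is bounded in $\P_n$-probability. Now apply \eqref{star} to $\P_n$. For a path which is not critical under $\P$, the difference $\gamma'(p)-\beta'_{ji}$ has a negative limit, so with probability tending to one this path does not attain the maximum. Every other path $p$ has $S_p\subseteq S_{ji}$, and its term is at most $\sum_{(k\to l)\in p}\Delta'_{kl}$. This sum is $O(\tau_n)$ in $\P_n$-probability.
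\halmos

\proofof{Proposition~\ref{prop:weak}}
Put $X=M_i-Y_j-\beta_{ji}$, so that $D_{ji}=X+\xi_i$ with independent summands. The new edge replaces $M_i$ by $M_i+(h_n-X)_+$ and leaves the equations of all other nodes unchanged. Since the density of $\xi_i$ is non-increasing, the total variation distance between the laws of $\xi_i$ and $\xi_i+\sigma$ is $F_i(\sigma)$ for every $\sigma\ge0$.

Use the same innovations in both models, and the same noise variables at all nodes other than $i$. Given these, couple the two versions of $Y_i$ maximally. If they agree, then so do the whole observations. A single observation therefore differs with probability at most
\[
\E F_i\big((h_n-X)_+\big)=\P(X+\xi_i\le h_n)=H_{ji}(h_n)=\frac1{2n}.
\]
Since $\beta'_{ji}=\beta_{ji}+h_n$, the inequality follows from \eqref{lecam}. The asymptotic form of $h_n$ follows by inverting $H_{ji}\sim\kappa_{ji}\Lambda_{ji}\in RV^0_{\alpha_{ji}}$.
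\halmos

\end{document}
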